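\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{The Sharp Rank Threshold for the Vandermonde Decomposition of Multilevel Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Xie and Stoica proved that a positive semidefinite multilevel Toeplitz matrix has a unique Vandermonde decomposition when its rank is smaller than the size of every level. The exact range of ranks that guarantees existence has since been found for two levels and for a few sizes with three levels. This paper determines it for any number of levels and all sizes. For sizes $3\le n_1\le\dots\le n_d$ with $d\ge2$, every such matrix of rank $r<2(n_1+n_2)-6$ is the covariance matrix of $r$ sinusoids, and there is a counterexample of every larger rank. The threshold is also found when some levels have size two, and for matrix-valued covariances. Below the threshold, uniqueness is characterized and the decomposition is computed by linear algebra. As an application, the exact rank formulation of the atomic $\ell_0$ norm needs about one quarter of the previously required size in each dimension.
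\end{abstract}

\section{Introduction}

By a theorem of Carath\'eodory and Fej\'er \cite{CF}, a positive semidefinite (PSD) Toeplitz matrix of rank $r$ can be written as
\begin{equation}\label{eq:VD}
\m T=\sum_{j=1}^r p_j\,\m a(\m f_j)\m a^H(\m f_j),\qquad p_j>0,
\end{equation}
where $\m a(\m f)$ is a sampled complex sinusoid of frequency $\m f$. Since the work of Pisarenko \cite{Pis}, this Vandermonde decomposition has been the justification for reading frequencies off a covariance matrix.

For multidimensional (MD) data on an $n_1\times\dots\times n_d$ grid, the covariance matrix is multilevel Toeplitz (MLT), and a decomposition need not exist \cite{Rud}. Yang, Xie and Stoica \cite[Theorem 1]{YXS} proved that it exists and is unique if $r<\min_l n_l$. They showed that uniqueness can fail at $r=\min_l n_l$, and left existence at higher ranks open. This leads to the following question.
\begin{quote}
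For a given grid, what is the smallest rank of a PSD MLT matrix that is not the covariance matrix of any MD sinusoidal signal?
\end{quote}

We answer it for every grid. With the sizes sorted as $2\le n_1\le\dots\le n_d$, the smallest rank is
\begin{equation}\label{eq:eta}
\eta(\m n)=\begin{cases}
\infty,& d=1,\ \text{or } d=2 \text{ and } n_1=2,\\
2(n_1+n_2)-6,& d\ge2,\ n_1\ge3,\\
2(n_2+n_3)-6,& d\ge3,\ n_1=2,\ n_2\ge3,\\
2n_3,& d\ge3,\ n_1=n_2=2.
\end{cases}
\end{equation}
On an $n\times\dots\times n$ grid with $n\ge3$ and $d\ge2$, existence thus holds for $r\le4n-7$, compared with $r\le n-1$ in \cite{YXS}. We also find the threshold for multichannel covariances, decide when the decomposition is unique below $\eta(\m n)$, and apply the result to MD super-resolution.

\subsection{Connections to Prior Art}

The theorem of \cite{YXS} builds on the decomposition of block Toeplitz matrices by Gurvits and Barnum \cite{GB}. Andersson and Carlsson \cite{AC} studied related finite-rank operators on general domains.

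Sharp thresholds have come from real algebraic geometry. Blekherman \cite{Ble15} studied the analogous question for forms of a given total degree. Blekherman, Sinn and Velasco \cite{BSV} named the threshold the \emph{Hankel index} and bounded it using syzygies. Their results on toric surfaces give the case $d=2$ of \eqref{eq:eta}.

The closest work is by Qian and Zhang \cite[Theorem C]{QZ}. They transferred the case $d=2$ to Toeplitz matrices and constructed explicit extremal examples. For $d=3$ they determined the threshold for the sizes $(2,2,n)$, $(2,3,3)$, $(3,3,3)$ and, with computer assistance, $(2,3,4)$. They also conjectured a general formula \cite[Section 5.4]{QZ}. Theorem \ref{thm:main} computes the threshold in all cases and agrees with each of these values. Its main new content is the existence statement for $d\ge3$. Counterexamples for the basic two- and three-level sizes are already in \cite{BSV,QZ}, and we include a short construction for completeness.

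Our proof uses no syzygy computation in higher dimensions. It proceeds by induction on $d$. The induction hypothesis, together with structure theorems from \cite{BSV,EGHP}, confines the first $d-1$ frequency coordinates to a forest of rational curves. The ends of the forest then give orthogonal subspaces whose dimensions can be bounded on a surface. Other borrowed ideas are credited where they are used.

\subsection{Notations}

We write $\bT=\bR/\mathbb Z$, $m_l=n_l-1$ and $N=\prod_l n_l$. Levels can be permuted and levels of size one deleted, so we always assume $2\le n_1\le\dots\le n_d$. The symbols $\cdot^H$, $\cdot^\dagger$ and $\overline{\,\cdot\,}$ denote the Hermitian transpose, the pseudo-inverse and the complex conjugate. The space of real binary forms of degree $j$ is $S_j$. Points of algebraic sets are complex unless they are called real.

\subsection{Organization of This Paper}

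Section \ref{sec:pre} translates the problem into the language of forms. Section \ref{sec:main} proves the threshold, treats uniqueness and gives an algorithm. Section \ref{sec:app} contains the application and Section \ref{sec:con} concludes. Two proofs are placed in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{MLT Matrices and Atoms}

A \emph{$k$-channel $d$-level Toeplitz ($d$LT) matrix} of size $\m n$ is a block matrix $\m T=[\m U_{\alpha-\beta}]$ with $k\times k$ blocks, where $\alpha,\beta\in\prod_l\{0,\dots,m_l\}$. The \emph{scalar} case is $k=1$, and it is meant when no channels are mentioned. The \emph{steering vector} of $\m f\in\bT^d$ is $\m a(\m f)=[e^{i2\pi\alpha\cdot\m f}]_\alpha\in\bC^N$. An \emph{atom} is a matrix
\[
(\m a(\m f)\otimes\m v)(\m a(\m f)\otimes\m v)^H,\qquad \m0\ne\m v\in\bC^k .
\]
A matrix is \emph{decomposable} if it is a finite sum of atoms, and the number of terms is the \emph{order} of the decomposition. The order is at least the rank. The decomposable matrices form a closed cone, because the atoms of trace one form a compact set.

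\begin{lem}[\cite{GB}; see {\cite[Lemma 2]{YXS}}]\label{lem:GB}
For $d=1$ and any $k$, a PSD matrix of rank $r$ has a decomposition of order $r$.
\end{lem}

\begin{lem}\label{lem:order}
Suppose that all PSD $k$-channel $d$LT matrices of size $\m n$ and rank at most $r$ are decomposable. Then each such $\m T$ of rank $r$ has a decomposition of order $r$. Any nonzero $\m b=\m a(\m f)\otimes\m v$ in $\range\m T$ can, after scaling, be used in it.
\end{lem}
\begin{proof}
If $r\ge1$, such a $\m b$ exists because $\m T$ is decomposable. The matrix $\m T-\m b\m b^H/(\m b^H\m T^\dagger\m b)$ is PSD and $d$LT, and it has rank $r-1$. Use induction on $r$.
\end{proof}

\subsection{MLT Matrices as Functionals}

Let $V=S_{m_1}\otimes\dots\otimes S_{m_d}$ and $V_2=S_{2m_1}\otimes\dots\otimes S_{2m_d}$, with variables $(x_l,y_l)$ in the $l$th factor. Products of elements of $V$ span $V_2$. The space $V$ embeds $X=(\bP^1)^d$ in $\bP^{N-1}$. We identify the real points of $X$ with $\bT^d$ by $(x_l,y_l)=(\cos\pi f_l,\sin\pi f_l)$. The forms
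\[
\varphi_\alpha=\prod_l(x_l+iy_l)^{\alpha_l}(x_l-iy_l)^{m_l-\alpha_l}
\]
are a basis of $V\otimes\bC$. The product $\varphi_\alpha\overline{\varphi_\beta}$ depends only on $\alpha-\beta$, and the distinct products are a basis of $V_2\otimes\bC$. Hence the formula
\[
\m U_{\alpha-\beta}=\lambda(\varphi_\alpha\overline{\varphi_\beta})
\]
identifies Hermitian $k$-channel $d$LT matrices with linear maps $\lambda$ from $V_2$ to the Hermitian $k\times k$ matrices, extended complex linearly. We call $\lambda$ a \emph{functional}, and apply the words PSD, rank and decomposable to it. Atoms correspond to $\m v\m v^H\ev_p$, where $\ev_p$ is evaluation at a real point $p$.

In the basis $\{\overline{\varphi_\beta}\}$, the matrix $\m T$ represents the Hermitian form
\begin{equation}\label{eq:form}
\langle g\otimes\m v,\,h\otimes\m w\rangle=\m w^H\lambda(g\bar h)\m v .
\end{equation}
If $\m T$ is PSD of rank $r$, the quotient by the null space is a Hilbert space $\cH$ of dimension $r$. We denote classes in $\cH$ by $[\cdot]$. For $k=1$ the null space is the complexification of the \emph{kernel}
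\[
W=\{g\in V:\lambda(g^2)=0\}=\{g\in V:\lambda(gV)=0\}.
\]
Moreover, $\m a(\m f)\in\range\m T$ if and only if $\m f$ is a common zero of $W$.

For a real algebraic subset $Z\subset X$, let $R_1(Z)$ and $R_2(Z)$ be the restrictions of $V$ and $V_2$ to $Z$. We say that $\lambda$ \emph{lives on $Z$} if it annihilates all forms vanishing on $Z$. In that case $\lambda$ is a functional on $R_2(Z)$, and \eqref{eq:form} is defined on $R_1(Z)\otimes\bC^k$.

\subsection{Forests of Rational Curves}

The following proposition combines \cite[Theorem 3.1]{BSV} with \cite[Theorems 0.1 and 0.4]{EGHP}.

\begin{prop}[\cite{BSV,EGHP}]\label{prop:cited}
Let $Z$ be a projective algebraic set whose real points are Zariski dense. Suppose that every linear functional on the real quadratic forms on $Z$ that is nonnegative on squares is a nonnegative combination of evaluations at real points of $Z$. Then the irreducible components of $Z$ can be ordered so that, for all $j\ge2$,
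\begin{equation}\label{eq:LJ}
\spn(Z_1\cup\dots\cup Z_{j-1})\cap\spn(Z_j)=(Z_1\cup\dots\cup Z_{j-1})\cap Z_j .
\end{equation}
Each component has minimal degree in its span. That is, it is a linear space, a quadric, a rational normal scroll, the Veronese surface, or a cone over that surface.
\end{prop}

A \emph{real rational normal curve} of degree $c\ge1$ is the image of $\bP^1$ under a basis of $S_c$, placed in a real linear subspace. A \emph{forest} is an algebraic set whose components are real points or real rational normal curves, and which can be ordered so that \eqref{eq:LJ} holds. The set in \eqref{eq:LJ} is then finite and linear, so it is empty or one real point.

\begin{lem}\label{lem:section}
Let $W_0\subset V$ be a subspace such that every scalar PSD functional whose kernel contains $W_0$ is decomposable. Let $Z$ be the Zariski closure of the real common zeros of $W_0$, and assume $Z\neq\emptyset$. Then all these functionals live on $Z$. If $m_1\ge2$ or $\dim Z\le1$, then $Z$ is a forest.
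\end{lem}
\begin{proof}
If $\lambda=\sum_j t_j\ev_{p_j}$ with $t_j>0$ and $\lambda(g^2)=0$, then $g(p_j)=0$ for all $j$. This gives the first claim. A PSD functional on $R_2(Z)$ pulls back to one on $V_2$ whose kernel contains $W_0$, so Proposition \ref{prop:cited} applies to $Z$.

A curve in $X$ has degree $\sum_l e_lm_l\ge m_1$, where $e_l$ is the degree of its $l$th projection. If $m_1\ge2$, then $X$ contains no line. It also contains no Veronese surface, since every morphism $\bP^2\to\bP^1$ is constant. Every other variety of minimal degree and dimension at least two contains a line, so $\dim Z\le1$. Finally, each component has dense real points, and a curve of minimal degree with this property is a real rational normal curve.
\end{proof}

Let $C$ be a component of a forest $Z$, and let $Z'$ be the union of the other components. We call $C$ an \emph{end} if $Z'$ is empty, or if $Z'$ is a forest and $\spn Z'\cap\spn C=Z'\cap C$. The last component in \eqref{eq:LJ} is an end.

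\begin{lem}\label{lem:ends}
A forest with at least two components has at least two ends.
\end{lem}

The proof is in Appendix \ref{app:ends}.

For an end $C$, let $K_C\subset R_1(Z)$ and $J_C\subset R_2(Z)$ consist of the forms vanishing on $Z'$. Let $c$ be the degree of $C$, with $c=0$ if $C$ is a point. Put $\epsilon=0$ and $\sigma=1$ if $C\cap Z'=\emptyset$. Otherwise $C$ is a curve meeting $Z'$ in one point $p$. We then put $\epsilon=1$ and let $\sigma\in S_1$ vanish at the parameter of $p$. Restriction to $C$ gives identifications
\begin{equation}\label{eq:KJ}
K_C\cong\sigma S_{c-\epsilon},\qquad J_C=K_C\cdot R_1(Z)\cong\sigma S_{2c-\epsilon}.
\end{equation}
Indeed, a linear form on $\spn C$ that vanishes on $\spn C\cap\spn Z'$ extends by zero to $\spn Z'$. This gives the first identification. Restriction embeds $J_C$ in $\sigma S_{2c-\epsilon}$, and its subspace $K_C\cdot R_1(Z)$ already maps onto $\sigma S_{c-\epsilon}\cdot S_c=\sigma S_{2c-\epsilon}$. This gives the second.

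\section{Vandermonde Decomposition of MLT Matrices}\label{sec:main}

\subsection{The Rank Threshold}

The main result is the following.

\begin{thm}\label{thm:main}
Let $\eta(\m n)$ be given by \eqref{eq:eta}.
\begin{enumerate}
\item Every PSD $d$LT matrix of size $\m n$ and rank $r<\eta(\m n)$ has a decomposition \eqref{eq:VD} with $r$ distinct frequencies.
\item For every $r$ with $\eta(\m n)\le r\le N$, some PSD $d$LT matrix of size $\m n$ and rank $r$ has no decomposition of any order.
\end{enumerate}
\end{thm}

It is proved together with a multichannel version. Define
\[
\eta_{\rm ch}(\m n)=\eta(2,n_1,\dots,n_d)=\begin{cases}\infty,&d=1,\\ 2\max(n_1,3)+2n_2-6,&d\ge2.\end{cases}
\]

\begin{thm}\label{thm:block}
Let $k\ge2$.
\begin{enumerate}
\item Every PSD $k$-channel $d$LT matrix of size $\m n$ and rank $r<\eta_{\rm ch}(\m n)$ has a decomposition of order $r$.
\item For every $r$ with $\eta_{\rm ch}(\m n)\le r\le kN$, some such matrix of rank $r$ is not decomposable.
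\end{enumerate}
\end{thm}

We need three lemmas. The first confines a multichannel functional to a forest using only scalar information. Its opening argument is a version of the fact that the local ranks of a state with positive partial transpose do not exceed its rank \cite{HSTT}.

\begin{lem}\label{lem:support}
Assume that $m_1\ge2$ and that every scalar PSD functional on $V_2$ of rank at most $r$ is decomposable. Then, for any $k$, every nonzero PSD $k$-channel functional $\lambda$ of rank at most $r$ lives on a forest in $X$.
\end{lem}
\begin{proof}
For $\m w\in\bC^k$ define $\Phi_{\m w}:V\otimes\bC\to\cH$ by $\Phi_{\m w}g=[g\otimes\m w]$. Choose $\m v$ so that $\Phi_{\m v}$ has maximal rank. The kernel of $\Phi_{\m v}$ is the complexification of the kernel $W_0$ of the scalar functional $\m v^H\lambda\m v$. The codimension of $W_0$ is at most $\dim\cH\le r$.

Let $g\in W_0$ and $\m w\in\bC^k$. Then $\Phi_{\m w}g$ lies in the image of $\Phi_{\m v}$, since otherwise $\Phi_{\m v}+t\Phi_{\m w}$ would have larger rank for small $t\ne0$. So $[g\otimes\m w]=[h\otimes\m v]$ for some $h$. As $g$ is real,
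\[
\|[g\otimes\m w]\|^2=\langle h\otimes\m v,g\otimes\m w\rangle=\m w^H\lambda(hg)\m v=\langle g\otimes\m v,\bar h\otimes\m w\rangle=0 .
\]
Thus $W_0$ lies in the kernel of every $\m w^H\lambda\m w$.

Any scalar PSD functional whose kernel contains $W_0$ has rank at most $r$ and is therefore decomposable. Since $\m v^H\lambda\m v\ne0$, the space $W_0$ has a real common zero. By Lemma \ref{lem:section}, all the functionals $\m w^H\lambda\m w$ live on the same forest. By polarization, so does $\lambda$.
\end{proof}

The second lemma adapts the splitting of PSD matrices with a chordal sparsity pattern \cite{AHMR}.

\begin{lem}\label{lem:glue}
A PSD $k$-channel functional that lives on a forest is decomposable.
\end{lem}
\begin{proof}
We use induction on the number of components. The case of a point is trivial, and the case of one curve is Lemma \ref{lem:GB}. Otherwise let $C$ be an end, and let $K'\subset R_1(Z)$ consist of the forms vanishing on $C$. If $\epsilon=1$, choose $u\in R_1(Z)$ with $u(p)\ne0$. If $\epsilon=0$, put $u=0$. By \eqref{eq:KJ},
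\[
R_1(Z)=\bR u\oplus K_C\oplus K',\qquad R_2(C)=\bR u^2\oplus J_C .
\]
Let $\Pi$ be the orthogonal projection of $\cH$ onto $[K_C\otimes\bC^k]$. Since $K_CK'=0$, it annihilates $[K'\otimes\bC^k]$. Define $\lambda_C$ on $R_2(C)$ by
\[
\lambda_C=\lambda\ \text{ on }J_C,\qquad \m w^H\lambda_C(u^2)\m v=\langle\Pi[u\otimes\m v],\Pi[u\otimes\m w]\rangle ,
\]
and pull it back to $R_2(Z)$.

The Hermitian form of $\lambda_C$ is $\langle\Pi\,\cdot,\Pi\,\cdot\rangle$. If one argument comes from $K_C$, both forms agree with that of $\lambda$. If one comes from $K'$, both vanish. If both come from $u$, this is the definition.

Hence $\lambda_C$ is PSD and lives on $C$. The difference $\lambda-\lambda_C$ has the form $\langle(1-\Pi)\,\cdot,(1-\Pi)\,\cdot\rangle$, so it is PSD. It vanishes on $J_C$, so it lives on $Z'$. Both parts are decomposable by induction.
\end{proof}

The third lemma is a rank bound on $\bP^1\times\bP^1$. Write $S_{c,b}=S_c\otimes S_b$.

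\begin{lem}\label{lem:surface}
Let $c,b\ge1$ and $\epsilon\in\{0,1\}$. Let $W\subset S_{c,b}$ be a subspace with no common zero in $\bP^1\times\bP^1$. If a linear functional $\nu\ne0$ on $S_{2c-\epsilon,2b}$ vanishes on $W\cdot S_{c-\epsilon,b}$, then the pairing $(g,h)\mapsto\nu(gh)$ on $S_{c,b}\times S_{c-\epsilon,b}$ has rank at least
\[
2c+(2-\epsilon)b-2 .
\]
\end{lem}

The proof rests on Clifford's theorem and is given in Appendix \ref{app:surface}.

\begin{proof}[Proof of part 1) of Theorems \ref{thm:main} and \ref{thm:block}]
By Lemma \ref{lem:order} it suffices to prove decomposability. In a decomposition of order $r$ the vectors are linearly independent, so for $k=1$ the frequencies are distinct. We proceed in four steps.

\emph{Step 1: $k=1$ and $m_1\ge2$.} We use induction on $d$, starting from Lemma \ref{lem:GB}. Let $d\ge2$. Suppose that some PSD functional $\lambda$ of rank
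\begin{equation}\label{eq:contra}
r<\eta(\m n)=2m_1+2m_2-2
\end{equation}
is not decomposable, and take $r$ minimal.

We first show, as in \cite{Ble12,BSV}, that its kernel $W$ has no common zero in $X$. A real zero would allow us to subtract an atom and lower the rank, contradicting minimality. Suppose that $\xi$ is a nonreal zero. Then $g\mapsto g(\xi)$ maps $V$ onto $\bC$. So $\tau=\operatorname{Re}\ev_\xi$ defines an indefinite quadratic form on $V/W$. For suitable $t_+,t_->0$, both $\lambda+t_+\tau$ and $\lambda-t_-\tau$ are PSD of rank less than $r$. They are decomposable, and $\lambda$ is a convex combination of them, a contradiction.

Write $X=Y\times\bP^1$ and $b=m_d$. Regard the matrix of $\lambda$ as an $n_d$-channel $(d-1)$LT matrix. Since $r<\eta(\m n)\le\eta(n_1,\dots,n_{d-1})$, the induction hypothesis and Lemma \ref{lem:support} show that it lives on a forest $Z\subset Y$. Equivalently, $\lambda$ induces a functional on $R_2(Z)\otimes S_{2b}$. Choose such a forest with the fewest components.

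Let $C$ be an end of $Z$. By \eqref{eq:KJ}, the restriction of $\lambda$ to $J_C\otimes S_{2b}$ defines a functional $\nu(G)=\lambda(\sigma G)$ on $S_{2c-\epsilon,2b}$. It is nonzero, because otherwise $\lambda$ would live on $Z'\times\bP^1$. The restriction $W_C$ of $W$ to $C\times\bP^1$ has no common zero, and $\nu$ vanishes on $W_C\cdot S_{c-\epsilon,b}$.

If $C$ were a point, $W_C$ would contain two coprime binary forms of degree $b$. Their multiples span $S_{2b}$, which would force $\nu=0$. So $C$ is a curve, and $c\ge m_1$.

Let $\cH_C\subset\cH$ be the subspace spanned by the classes of $K_C\otimes S_b$. The value $\nu(gh)$ depends on $h$ only through $[\sigma h]\in\cH_C$. Lemma \ref{lem:surface} therefore gives
\begin{equation}\label{eq:end}
\dim\cH_C\ge2m_1+(2-\epsilon)m_d-2 .
\end{equation}
If $Z=C$, then $\epsilon=0$, and \eqref{eq:end} contradicts \eqref{eq:contra}. Otherwise $Z$ has two ends $C_1,C_2$ by Lemma \ref{lem:ends}. Since $K_{C_1}K_{C_2}=0$, the spaces $\cH_{C_1}$ and $\cH_{C_2}$ are orthogonal. Hence
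\[
r\ge2(2m_1+m_d-2)\ge2m_1+2m_2-2,
\]
which again contradicts \eqref{eq:contra}.

\emph{Step 2: $k\ge2$ and $m_1\ge2$.} Here $\eta_{\rm ch}(\m n)=\eta(\m n)$. The claim follows from Step 1 and Lemmas \ref{lem:support} and \ref{lem:glue}.

\emph{Step 3: $k\ge2$ and $m_1=1$.} The case $d=1$ is Lemma \ref{lem:GB}. For $d\ge2$ the hypothesis reads $r\le2m_2+1$. Apply Lemma \ref{lem:GB} to the last level, treating all other indices as channels, and collect equal frequencies. Up to a permutation of indices, this gives
\[
\m T=\sum_{j=1}^s\m a(f_j)\m a^H(f_j)\otimes\m B_j,
\]
with $s\le r$ distinct $f_j\in\bT$ and PSD matrices $\m B_j$ of rank at most $r$. The blocks $\sum_je^{i2\pi tf_j}\m B_j$, $|t|\le m_d$, of $\m T$ are $k$-channel $(d-1)$LT matrices. Since $s\le2m_d+1$, this Vandermonde system expresses each $\m B_j$ as a linear combination of the blocks. So each $\m B_j$ is a $k$-channel $(d-1)$LT matrix, and it is decomposable by induction on $d$.

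\emph{Step 4: $k=1$, $m_1=1$.} For $d=1$ use Lemma \ref{lem:GB}. For $d\ge2$, regard $\m T$ as a two-channel matrix of size $\m n'=(n_2,\dots,n_d)$. As $\eta(\m n)=\eta_{\rm ch}(\m n')$, Steps 2 and 3 give
\begin{equation}\label{eq:two}
\m T=\sum_j\m B_j\otimes\m a(\m f_j)\m a^H(\m f_j)
\end{equation}
with PSD $2\times2$ matrices $\m B_j$. Let $\m P$ denote the reversal matrix of the appropriate order. The map $\m M\mapsto\m P\overline{\m M}\m P$ fixes every Hermitian scalar MLT matrix. So we may replace each $\m B_j$ in \eqref{eq:two} by $(\m B_j+\m P\overline{\m B_j}\m P)/2$. This averaging is also used in \cite{QZ}. The new matrices are PSD and Toeplitz, hence decomposable, and so is $\m T$.
\end{proof}

\subsection{The Case of $r\ge\eta(\m n)$}

The counterexamples come from Blekherman's device of giving one point a negative weight \cite{Ble12}.

\begin{lem}\label{lem:circuit}
Suppose that a subspace $E\subset\bC^N$ contains only finitely many steering vectors, and that $s+1$ of them form a minimal linearly dependent set. Then there is a PSD $d$LT matrix of rank $s-1\ge1$ whose range lies in $E$ and contains no steering vector. In particular, it is not decomposable.
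\end{lem}
\begin{proof}
Write the dependence as $\m a_0=\m A\m c$, where $\m A=[\m a_1,\dots,\m a_s]$ has full column rank and all $c_j\ne0$. Distinct steering vectors are not parallel, so $s\ge2$. For a positive definite diagonal matrix $\m D$, put
\[
\m T=\m A\m D\m A^H-\frac{\m a_0\m a_0^H}{\m c^H\m D^{-1}\m c}
=\m A\Big(\m D-\frac{\m c\m c^H}{\m c^H\m D^{-1}\m c}\Big)\m A^H .
\]
This matrix is $d$LT and PSD, with range $\{\m A\m x:\m c^H\m D^{-1}\m x=0\}$. For each $\m x\ne\m0$, the number $\m c^H\m D^{-1}\m x$ is a nonzero linear function of the diagonal of $\m D^{-1}$. A generic $\m D$ therefore excludes all the finitely many steering vectors from the range.
\end{proof}

\begin{proof}[Proof of part 2) of Theorems \ref{thm:main} and \ref{thm:block}]
Let $\eta=\eta(\m n)<\infty$. We construct a subspace $E$ of dimension $\eta+1$ that contains exactly $\eta+2$ steering vectors. Put $z_l=e^{i2\pi f_l}$. A polynomial of degree at most $m_l$ in each $z_l$ is a linear function of $\m a(\m f)$, so a family of such polynomials cuts out a subspace of $\bC^N$.

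For $\m n=(a+1,b+1)$ with $a,b\ge2$, take
\[
z_1^az_2^b-i,\qquad (z_1^2-1)(z_2^2-1)z_1^sz_2^t\quad(0\le s\le a-2,\ 0\le t\le b-2).
\]
These $(a-1)(b-1)+1$ polynomials are linearly independent, so $\dim E=2a+2b-1$. There are $2b$ common zeros with $z_1=\pm1$ and $2a$ with $z_2=\pm1$. They all lie on the torus, and no zero is of both kinds.

For $\m n=(2,2,b+1)$ with $b\ge2$, there is an injective linear map taking the steering vector $\m a(f,g)$ of size $(3,b+1)$ to $\m a(f,f,g)$. Its image contains $\m a(f_1,f_2,g)$ only if $f_1=f_2$. Take the image of the preceding subspace with $a=2$.

For $\m n=(2,2,2)$, take $z_1+z_2+z_3$, $z_1z_2+z_1z_3+z_2z_3$ and $z_1z_2z_3-1$. Then $\dim E=5$, and the common zeros are the six orderings of the cube roots of unity.

For general $\m n$, the value \eqref{eq:eta} is attained by two or three of the levels, which form one of these three cases. Tensor the corresponding $E$ with $\m a(\m0)$ in the remaining levels.

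Lemma \ref{lem:circuit} now gives a nondecomposable PSD matrix of rank at most $\eta$. By part 1), its rank equals $\eta$. Given a nondecomposable PSD matrix that is not of full rank, add a small atom whose vector is outside its range. The rank increases by one. The sum is still not decomposable, since the decomposable cone is closed. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:block}, take the scalar example of size $(2,n_1,\dots,n_d)$ and rank $\eta_{\rm ch}(\m n)$. By the averaging in Step 4, it is not decomposable as a two-channel matrix either. Add $k-2$ zero channels and raise the rank as before.
\end{proof}

\begin{rem}
If $\m T$ is known to be decomposable, its minimal order equals its rank whenever $r\le\eta$: subtract one atom as in Lemma \ref{lem:order} and apply Theorem \ref{thm:main}. This is also sharp. By Lemma \ref{lem:circuit} and part 1) of Theorem \ref{thm:main}, the $\eta+2$ steering vectors above form a minimal dependent set. Their atoms are linearly independent, because $\m c\m c^H$ is not diagonal. The sum of these atoms has rank $\eta+1$, and every decomposition of it needs all $\eta+2$ frequencies.
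\end{rem}

\subsection{Uniqueness}

No condition on the rank alone can extend the uniqueness part of \cite[Theorem 1]{YXS}, by \cite[Remark 1]{YXS}. Below the threshold, however, uniqueness can be decided exactly. For a subspace $E\subset\bC^N$, let $\cL(E)$ be the real vector space of Hermitian $d$LT matrices with range in $E$.

\begin{thm}\label{thm:unique}
Let $\m T$ have rank $r<\eta(\m n)$ and a decomposition \eqref{eq:VD}, and put $E=\range\m T$. The following are equivalent.
\begin{enumerate}
\item \eqref{eq:VD} is the only decomposition of $\m T$ with distinct frequencies.
\item $\dim\cL(E)=r$.
\item $E$ contains only finitely many steering vectors.
\item For no $c\ge1$ does a real rational normal curve of degree $c$ in $X$ pass through $c+1$ of the points $\m f_j$.
\end{enumerate}
\end{thm}
\begin{proof}
Every $\m M\in\cL(E)$ is the difference of the PSD matrices $\m M+t\m T$ and $t\m T$ for large $t$. By Theorem \ref{thm:main}, $\cL(E)$ is therefore spanned by the atoms whose vectors lie in $E$.

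If the basis vectors $\m a(\m f_j)$ are the only steering vectors in $E$, then 1), 2) and 3) hold. Suppose that $E$ contains another one, $\m a(\m f)$. Then 1) fails by Lemma \ref{lem:order}. At least two coordinates of $\m a(\m f)$ in the basis are nonzero, so its atom is not a combination of the $r$ given atoms, and 2) fails. Also 3) fails, since otherwise Lemma \ref{lem:circuit} would contradict Theorem \ref{thm:main}. Thus 1), 2) and 3) are equivalent.

If a curve of degree $c$ passes through $c+1$ of the linearly independent points $\m f_j$, it lies in their span. So 3) implies 4).

Conversely, suppose that 3) fails. Choose a minimal subset of the $\m f_j$, of size $s$, whose span contains infinitely many real points of $X$. Let $Z$ be the Zariski closure of those points.

Consider $s-1$ of the chosen points, and let $E'$ be the span of their steering vectors. By minimality and the equivalence of 2) and 3), their atoms span $\cL(E')$. Let $\xi$ be any complex point of $X$ in the span of these $s-1$ points. The real and imaginary parts of $\ev_\xi$ belong to $\cL(E')$, so $\ev_\xi$ is a linear combination of the $s-1$ evaluations. The bilinear form of $\ev_\xi$ has rank one, so $\xi$ is one of those points. Thus $Z$ has a finite hyperplane section, and $\dim Z=1$. By Lemma \ref{lem:section}, $Z$ is a forest.

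Let $Z$ consist of $q$ points and of curves of degrees $c_1,\dots,c_t$, where $t\ge1$. Add the components in the order \eqref{eq:LJ}. The dimension of the linear span grows by $1$ for a point, by $c_j+1$ for the first curve, and by at least $c_j$ for each later curve. Hence $s\ge q+1+\sum_jc_j$. At least $1+\sum_jc_j$ of the chosen points lie on the curves, so some curve contains $c_j+1$ of them. Thus 4) fails.
\end{proof}

\begin{rem}
Every curve in $X$ has degree at least $n_1-1$. So condition 4) is automatic for $r<n_1$, and \cite[Theorem 1]{YXS} is recovered. On an $n\times\dots\times n$ grid with $n\ge3$ and $d\ge2$, only curves whose projections have total degree $\sum_le_l\le3$ can violate 4).
\end{rem}

\subsection{Finding the Vandermonde Decomposition}

Below the threshold, a standard descent through the faces of the PSD cone always finds a decomposition. A related method for moment matrices appears in \cite{KY}. Start with $\m M=\m T$ and repeat the following while $\rank\m M\ge2$.
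\begin{enumerate}
\item Solve a linear system to find $\m M'\in\cL(\range\m M)$ that is not a multiple of $\m M$. It exists because, by Theorem \ref{thm:main}, this space contains $\rank\m M$ independent atoms.
\item Let $t$ be the smallest eigenvalue of the pencil $(\m M',\m M)$ on $\range\m M$. Replace $\m M$ by $\m M'-t\m M$, which is a nonzero PSD $d$LT matrix with strictly smaller range.
\end{enumerate}
The final matrix has rank one, so it is an atom, and its frequency can be read from its entries. Subtract a multiple of it from $\m T$ as in Lemma \ref{lem:order}, and start again. In exact arithmetic, a decomposition of order $r$ is obtained after at most $r(r-1)/2$ linear systems and eigenproblems. No pairing or search over frequencies is needed, whether or not the decomposition is unique.

\section{Application to MD Super-Resolution}\label{sec:app}

The atomic $\ell_0$ norm $\|\m y\|_{\mathcal A,0}$ of $\m y\in\bC^N$ is the least number of steering vectors whose span contains $\m y$. Let $\m n'\ge\m n$, and let $\Omega$ index the original grid inside the larger one. Following \cite{YXS}, consider
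\begin{equation}\label{eq:rank}
\rho(\m y)=\min_{t,\m T',\m y'}\rank\m T'\quad\text{subject to}\quad
\begin{bmatrix}t&\m y'^H\\ \m y'&\m T'\end{bmatrix}\ge\m0,\quad\m y'_\Omega=\m y,
\end{equation}
where $\m T'$ is $d$LT of size $\m n'$.

\begin{cor}
For every $\m y$,
\[
\min\{\|\m y\|_{\mathcal A,0},\,\eta(\m n')\}\le\rho(\m y)\le\|\m y\|_{\mathcal A,0}.
\]
In particular, if $\|\m y\|_{\mathcal A,0}\le r$ and $n'_l\ge\max\{n_l,3,(r+6)/4\}$ for all $l$, then $\rho(\m y)=\|\m y\|_{\mathcal A,0}$.
\end{cor}
\begin{proof}
Let $\m a'$ denote steering vectors of size $\m n'$. If $\m y=\sum_{j=1}^sc_j\m a(\m f_j)$, then $t=s$, $\m y'=\sum_jc_j\m a'(\m f_j)$ and $\m T'=\sum_j|c_j|^2\m a'(\m f_j)\m a'^H(\m f_j)$ are feasible. This gives the upper bound.

If $\rho(\m y)<\eta(\m n')$, an optimal $\m T'$ is a sum of $\rho(\m y)$ atoms by Theorem \ref{thm:main}. Since $\m y'\in\range\m T'$, restriction to $\Omega$ gives $\|\m y\|_{\mathcal A,0}\le\rho(\m y)$. Finally, the stated condition on $\m n'$ ensures $\eta(\m n')\ge r$.
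\end{proof}

The corresponding result \cite[Theorem 3]{YXS} requires $n'_l\ge r+1$. When $r$ is large compared with the $n_l$, the order of the matrix in \eqref{eq:rank} is thus reduced by a factor approaching $4^d$.

\section{Conclusion}\label{sec:con}

The ranks at which every PSD MLT matrix has a Vandermonde decomposition were determined for all grids and any number of channels. In the scalar case, uniqueness was characterized throughout this range, and a finite algorithm was given.

Two questions remain. One is to classify the nondecomposable matrices of rank exactly $\eta(\m n)$. The other is the behavior of the algorithm under noise, which was not studied here.

\appendix

\subsection{Proof of Lemma \ref{lem:ends}}\label{app:ends}

With two components, both are ends. Let $Z=Z_1\cup\dots\cup Z_s$ with $s\ge3$ be ordered as in \eqref{eq:LJ}, so that $Z_s$ is an end. By induction, $Z^-=Z_1\cup\dots\cup Z_{s-1}$ has two ends. The set $P=Z^-\cap Z_s$ has at most one point. So we can choose one of the two ends, $C$, such that $P$ lies in the union $Z''$ of the other components of $Z^-$.

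We have $\spn Z''\cap\spn Z_s=P=Z''\cap Z_s$, so $Z''\cup Z_s$ is a forest. Suppose that $\m x=\m x''+\m x_s$, where the three vectors lie in the linear spans of $C$, $Z''$ and $Z_s$, respectively. Then $\m x_s$ lies in the spans of both $Z^-$ and $Z_s$. Hence it lies in the span of $P\subset Z''$, and so $\m x$ lies in the span of $Z''$. Therefore
\[
\spn C\cap\spn(Z''\cup Z_s)=\spn C\cap\spn Z''=C\cap Z''.
\]
Thus $C$ is a second end of $Z$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:surface}}\label{app:surface}

The method of writing $\nu$ as a sum over a complete intersection and counting linear relations follows \cite{Ble15}. The case $\epsilon=0$ also follows from \cite{BSV}. We complexify all spaces and use standard facts from \cite{Har}. These include the vanishing of $H^1$ and $H^2$ of $\cO(s,t)$ on $\bP^1\times\bP^1$ for $s,t\ge-1$.

By Bertini's theorem, a general $F_1\in W$ defines a smooth curve $D$. It is connected, of genus $g=(c-1)(b-1)$. A general $F_2\in W$ cuts out on $D$ a reduced divisor $\Gamma$ of degree $2cb$. Let $L$ and $G$ be the classes of $\cO(c,b)$ and $\cO(1,0)$ on $D$, so that $\Gamma\sim L$ and $\deg G=b$. For $e\in\{0,1\}$, the sequence
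\[
0\to\cO(-e,0)\to\cO(c-e,b)\to\cO_D(L-eG)\to0
\]
shows that
\begin{equation}\label{eq:restr}
S_{c-e,b}\to H^0(D,L-eG)\ \text{is onto},\qquad H^1(D,L-eG)=0 .
\end{equation}

Suppose that a form in $S_{2c-\epsilon,2b}$ vanishes on $\Gamma$. On $D$ it equals $F_2$ times a section of $L-\epsilon G$. By \eqref{eq:restr}, the form lies in $F_1S_{c-\epsilon,b}+F_2S_{c-\epsilon,b}$, so $\nu$ annihilates it. After fixing homogeneous coordinates for the points of $\Gamma$, we can therefore write
\[
\nu=\sum_{\gamma\in\Gamma'}\mu_\gamma\ev_\gamma,\qquad\emptyset\ne\Gamma'\subset\Gamma,\quad\mu_\gamma\ne0 .
\]

Let $\delta_e$ be the codimension of the image of the evaluation map $S_{c-e,b}\to\bC^{\Gamma'}$. The bilinear form $\sum_\gamma\mu_\gamma u_\gamma v_\gamma$ on $\bC^{\Gamma'}$ is nondegenerate. Hence the rank $\varrho$ of the pairing in the lemma satisfies
\begin{equation}\label{eq:count}
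\varrho\ge|\Gamma'|-\delta_0-\delta_\epsilon .
\end{equation}
Some $F\in W$ does not vanish identically on $\Gamma'$. The nonzero vector $(\mu_\gamma F(\gamma))_\gamma$ annihilates the image of $S_{c-\epsilon,b}$, so $\delta_\epsilon\ge1$.

Let $\omega$ be the canonical class of $D$, and put $B=\omega-L+\Gamma'$. By \eqref{eq:restr} and Serre duality,
\[
\delta_e=h^1(L-eG-\Gamma')=h^0(B+eG),\qquad\deg B=2g-2-2cb+|\Gamma'|=|\Gamma'|-2c-2b .
\]
We claim that
\begin{equation}\label{eq:cliff}
\delta_0+\delta_\epsilon\le\deg B+2+\epsilon b .
\end{equation}
If $\delta_0\ge1$, then both $B$ and $\omega-B\sim\Gamma-\Gamma'$ are effective classes. Clifford's theorem gives $2\delta_0\le\deg B+2$. Since $\delta_\epsilon\le\delta_0+\epsilon\deg G$, the claim follows. If $\delta_0=0$, then $\epsilon=1$ and $B+G$ is effective. So $\delta_1\le\deg(B+G)+1=\deg B+b+1$, and the claim holds again.

Substituting \eqref{eq:cliff} into \eqref{eq:count} gives $\varrho\ge2c+2b-2-\epsilon b$.\hfill$\square$

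\end{document}
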